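\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\newcommand{\BI}{B_n^{I^{\mathrm{c}}}}
\newcommand{\BJ}{B_n^{J^{\mathrm{c}}}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Odd length on the hyperoctahedral groups]
{A short proof of the product formula for odd length
on the hyperoctahedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stasinski and Voll conjectured a product formula for the signed
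distribution of the odd length over the descent classes of the
hyperoctahedral groups, and proved it for three families of classes.
The general case is due to Brenti and Carnevale and, independently, to
Landesman.

We give a short, self-contained proof for all descent classes. We
replace parity by an arbitrary two-colouring of the positions, and
enlarge the set of permitted descents one element at a time. Each
enlargement multiplies the generating function by $1$ or by a
binomial $1-X^d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Generating functions over the parabolic quotients of a finite Coxeter
group often factorise, the Poincar\'e polynomials being the classical
example. Klopsch and Voll~\cite{KV} studied a signed variant for the
symmetric groups, in which only inversions between positions of
opposite parity are counted. This note concerns its analogue for the
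\emph{hyperoctahedral group} $B_n$, which consists of the permutations
$w$ of $[\pm n]_0=\{-n,\dots,n\}$ satisfying $w(-j)=-w(j)$ for
all~$j$. The statistic in question, introduced by Stasinski and
Voll~\cite{SV13,SV14} and now called the \emph{odd length}, is
\[
L(w)=\tfrac12\,\#\{(i,j)\in[\pm n]_0^2 \mid i<j,\ w(i)>w(j),\
i\not\equiv j \bmod 2\}.
\]

We follow the notation of~\cite{SV13}. Thus $[m]_0=\{0,\dots,m\}$,
$(\ul{m})=1-X^m$ for $m\in\N$, and
$(\ul{m})!=(\ul{1})(\ul{2})\cdots(\ul{m})$, with $(\ul{0})!=1$. Let
$l(w)$ be the Coxeter length and $D(w)\subseteq[n-1]_0$ the right
descent set of $w\in B_n$; see Section~\ref{sec:prelim}. For
$I=\{i_1<\dots<i_l\}\subseteq[n-1]_0$ put $i_{l+1}=n$, so that $i_1=n$
if $I$ is empty. To $I$ are attached the \emph{descent class}
$\BI=\{w\in B_n\mid D(w)\subseteq I\}$ and the product
\[
f_{n,I}(X)=\frac{(\ul{n})!}{(\ul{i_1})!}\,
\prod_{r=1}^{l}\ \prod_{\sigma=1}^{\lfloor (i_{r+1}-i_r)/2\rfloor}
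(\ul{2\sigma})^{-1}.
\]

\begin{conjecture}[{Stasinski and Voll \cite[Conjecture~1.6]{SV14}}]
\label{conj}
For $n\in\N$ and $I\subseteq[n-1]_0$,
\begin{equation}\label{eq:main}
\sum_{w\in\BI}(-1)^{l(w)}X^{L(w)}=f_{n,I}(X).
\end{equation}
\end{conjecture}

The main theorem of \cite{SV13} establishes \eqref{eq:main} in three
cases: $I=\{0\}$; $I=[n-1]_0$; and $n$ even with $I\subseteq2\Z$. We
prove all cases at once.

\begin{thm}\label{thm:main}
Conjecture~\ref{conj} holds for all $n\in\N$ and all
$I\subseteq[n-1]_0$.
\end{thm}

The proof compares the sum for $I$ with the sum for $I$ enlarged by one
element. In Section~\ref{sec:prelim} we do this by inserting one entry
into an increasing run; all terms cancel in pairs, except for the first
and possibly the last. Propositions~\ref{pro:first}
and~\ref{pro:second} then show that each enlargement contributes a
single factor. These factors are the ones in the denominator of
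$f_{n,I}$, and the theorem follows by multiplying them together. Only
the definition of $L$ and the standard description of descents in $B_n$
are used.

The polynomials $f_{n,I}$ arose as coefficients in the representation
zeta functions of a family of nilpotent groups \cite[Theorem~C]{SV14}.
For $I=\{i\}$ they also enumerate, after normalisation, the symmetric
matrices of rank $n-i$ over a finite field; see \cite[Section~1]{SV13}.

Theorem~\ref{thm:main} itself is not new, and we close the introduction
by comparing the proofs. The three cases in \cite{SV13} are obtained by
restricting the sum to chessboard elements and to smaller supporting
sets, and by proving two additivity results for~$L$. Brenti and
Carnevale \cite[Theorem~5.4]{BC} proved the full conjecture. They first
settle the type~$A$ conjecture of \cite{KV} by an induction with several
cases, and then combine this with factorisations from~\cite{SV13}.
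Landesman \cite{La} independently proved a recursion in $n$ for both
sides of \eqref{eq:main}, using several families of involutions.
Stembridge~\cite{St} treats arbitrary Weyl groups $W$, and gives
sufficient conditions for the sum over a quotient $W^J$ to be the ratio
of the sums over $W$ and $W_J$. This equality fails for general
quotients of $B_n$: for $n=2$ and $I=\{0\}$ the ratio is $1-X^2$,
whereas $f_{2,\{0\}}=1-X$.

Our argument is closest to that of Brenti and Carnevale. The pairwise
cancellation in Lemma~\ref{lem:insertion} is theirs.
Proposition~\ref{pro:first} is \cite[Proposition~5.3]{BC}, and the odd
case of Proposition~\ref{pro:second} is contained in
\cite[Proposition~5.2]{BC}; we prove both afresh. Our colourings
describe translates of the set of odd roots, whose orbit is studied in
\cite[Section~2]{St}, and Lemma~\ref{lem:exchange} is a type~$B$ form of
the rule for exchanging letters in a quantum shuffle algebra~\cite{Ro}.
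The involution in Section~\ref{sec:second} is a relative of the
chessboard involution of \cite[Lemma~2.6]{SV13}. The step which we have
not seen elsewhere is the even case of Proposition~\ref{pro:second},
where two colourings yield two linear equations. It replaces the
type~$A$ theorem, the supporting sets and the additivity results, and no
induction on $n$ remains.

\section{Signed permutations, colourings and insertion}
\label{sec:prelim}

Fix $n\in\N$. The Coxeter generators of $B_n$ are $s_0=(-1,1)$ and
$s_j=(j,j+1)(-j,-j-1)$ for $1\le j\le n-1$. We have $l(ws_j)=l(w)\pm1$
and, with $w(0)=0$,
\[
D(w)=\{j\in[n-1]_0\mid w(j)>w(j+1)\};
\]
see \cite[Section~8.1]{BB}. Hence $\BI$ is defined by the inequalities
$w(j)<w(j+1)$ for $j\in[n-1]_0\setminus I$.

\begin{defn}
A \emph{colouring} is a map $c\colon[\pm n]_0\to\Z/2\Z$ with $c(0)=0$
and $c(-j)=c(j)$ for all $j$. It \emph{alternates} on an interval $P$ if
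$c(j)\ne c(j+1)$ whenever $j,j+1\in P$. For $w\in B_n$ and
$I\subseteq[n-1]_0$ set
\begin{gather*}
L_c(w)=\tfrac12\,\#\{(i,j)\in[\pm n]_0^2\mid i<j,\ w(i)>w(j),\
c(i)\ne c(j)\},\\
\wt(w,c)=(-1)^{l(w)}X^{L_c(w)},\qquad
F_I(c)=\sum_{w\in\BI}\wt(w,c).
\end{gather*}
\end{defn}

The number $L_c(w)$ is an integer, since $(i,j)\mapsto(-j,-i)$ pairs off
the elements counted. For the parity colouring $\pi(j)=j\bmod 2$ we have
$L_\pi=L$, so $F_I(\pi)$ is the left hand side of \eqref{eq:main}.

We picture $(w,c)$ as the row of entries $w(-n),\dots,w(n)$, where the
entry $w(j)$ has colour $c(j)$. Then $2L_c(w)$ is the number of pairs of
differently coloured entries which stand in decreasing order. For
$u\in B_n$ the composite $cu=c\circ u$ is again a colouring, and the row
of $(wu,cu)$ is a rearrangement of the row of $(w,c)$ in which
\emph{every entry keeps its colour}.

\begin{lem}\label{lem:exchange}
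Let $c$ be a colouring, $w\in B_n$ and $j\in D(w)$.
\begin{enumerate}
\item If $c(j)=c(j+1)$, then $cs_j=c$ and $\wt(w,c)=-\wt(ws_j,c)$.
\item If $c(j)\ne c(j+1)$, then $\wt(w,c)=-X\wt(ws_j,cs_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
In passing from $(w,c)$ to $(ws_j,cs_j)$, the pairs of entries in
positions $\{j,j+1\}$ and $\{-j-1,-j\}$ change from decreasing to
increasing order. Both pairs are differently coloured in case~(2), and
neither is in case~(1). The only other pair to change order is that in
positions $\{-1,1\}$ when $j=0$, and its entries have the same colour.
So the exponent of $X$ is unchanged in case~(1) and drops by $1$ in
case~(2), while the sign $(-1)^{l(w)}$ changes in both.
\end{proof}

The next lemma describes the effect of permitting one more descent.

\begin{lem}\label{lem:insertion}
Let $I\subseteq[n-1]_0$, and consider either of the following
situations.
\begin{itemize}
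\item[(A)] The number $i=i_1$ is positive. Put $J=I\cup\{i-1\}$,
$P=\{-i,\dots,i\}$, $m=2i-1$ and
\[
(t_1,\dots,t_m)=(s_{i-1},\dots,s_1,s_0,s_1,\dots,s_{i-1}).
\]
\item[(B)] The numbers $k$ and $k+d$ are consecutive elements of
$I\cup\{n\}$, and $d\ge2$. Put $J=I\cup\{k+1\}$, $P=\{k+1,\dots,k+d\}$,
$m=d-1$ and
\[
(t_1,\dots,t_m)=(s_{k+1},\dots,s_{k+d-1}).
\]
\end{itemize}
Then, for every colouring $c$ which alternates on $P$,
\[
F_J(c)=\begin{cases}
F_I(c)&\text{if $m$ is even,}\\
F_I(c)-X^{(m+1)/2}\,F_I(ct_1\cdots t_m)&\text{if $m$ is odd.}
\end{cases}
\]
\end{lem}

\begin{proof}
Let $a=\min P$. On $P$, the condition $w\in\BI$ requires $w$ to be
increasing, whereas the condition $v\in\BJ$ requires only that
\begin{equation}\label{eq:run}
v(a+1)<\dots<v(a+m).
\end{equation}
The remaining inequalities defining the two classes are the same, and
they involve only positions fixed by all of $t_1,\dots,t_m$.

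Let $v\in\BJ$, put $x=v(a)$, and let $p\in[m]_0$ be the number of
entries in \eqref{eq:run} which are smaller than~$x$. Multiplying on the
right by $t_1,\dots,t_p$ in turn moves $x$ to the right, the $q$-th step
taking it past $v(a+q)$. (The entry $-x$ makes the mirror image moves.
In situation~(A), the step $t_i=s_0$ takes $x$ past $v(0)=0$, from
position $-1$ to position~$1$.) The result $w=vt_1\cdots t_p$ is
increasing on $P$, so it lies in $\BI$.

Conversely, let $w\in\BI$ and $p\in[m]_0$. Then $v=wt_p\cdots t_1$ is
obtained by moving the $(p+1)$-th non-zero entry of $w$ on $P$ to
position $a$, and its negative to position $-a$. It satisfies
\eqref{eq:run}, and exactly $p$ entries in \eqref{eq:run} are smaller
than $v(a)$. Thus $v\mapsto(w,p)$ is a bijection
$\BJ\to\BI\times[m]_0$.

Each step takes $x$ past a smaller neighbour, so it removes a descent
and Lemma~\ref{lem:exchange} applies. Since $c$ alternates on $P$, the
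entries $x$ and $v(a+q)$ have different colours exactly when $q$ is odd.
Writing $c_q=ct_1\cdots t_q$, we see that the $q$-th step contributes
the factor $-X$ if $q$ is odd, and that it contributes $-1$, with
$c_q=c_{q-1}$, if $q$ is even. Therefore
$\wt(v,c)=(-1)^pX^{\lceil p/2\rceil}\wt(w,c_p)$, and summing over $v$
gives
\[
F_J(c)=\sum_{p=0}^{m}(-1)^pX^{\lceil p/2\rceil}F_I(c_p).
\]
For $2\le 2r\le m$ the terms $p=2r-1$ and $p=2r$ cancel. This leaves the
term $p=0$ and, if $m$ is odd, the term $p=m$.
\end{proof}

\section{The case $0\notin I$}\label{sec:first}

In this section we adjoin to $I$ the integers below $i_1$, in decreasing
order.

\begin{prop}\label{pro:first}
If $i_1>0$, then $F_{I\cup\{i_1-1\}}(\pi)=(\ul{i_1})\,F_I(\pi)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:insertion}\,(A) with $c=\pi$. Here $m=2i_1-1$ is
odd, and $t_1\cdots t_m$ is the transposition $(-i_1,i_1)$, which
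fixes~$\pi$.
\end{proof}

\begin{cor}\label{cor:first}
For every $I\subseteq[n-1]_0$ we have
$F_{I\cup[i_1-1]_0}(\pi)=(\ul{i_1})!\,F_I(\pi)$, where
$[-1]_0=\varnothing$. In particular, $F_{[n-1]_0}(\pi)=(\ul{n})!$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{pro:first} $i_1$ times. For the second statement
take $I=\varnothing$. Then $i_1=n$ and $\BI=\{1\}$, so $F_I(\pi)=1$.
\end{proof}

\section{The case $0\in I$}\label{sec:second}

We now adjoin the other missing integers, in increasing order.

\subsection{Adjoining the least missing integer}

\begin{prop}\label{pro:second}
Suppose that $[k]_0\subseteq I$, and that the next element of
$I\cup\{n\}$ after $k$ is $k+d$, with $d\ge2$. Then
\[
F_{I\cup\{k+1\}}(\pi)=\begin{cases}
F_I(\pi)&\text{if $d$ is odd,}\\
(\ul{d})\,F_I(\pi)&\text{if $d$ is even.}
\end{cases}
\]
\end{prop}

\begin{proof}
We are in situation (B) of Lemma~\ref{lem:insertion}, with
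$J=I\cup\{k+1\}$. If $d$ is odd, the lemma gives the assertion. Let $d$
be even, and let $\pi'$ be obtained from $\pi$ by interchanging the two
colours on $P\cup-P$, where $P=\{k+1,\dots,k+d\}$. Both $\pi$ and $\pi'$
alternate on~$P$. The element $u=s_{k+1}\cdots s_{k+d-1}$ shifts $P$
cyclically by one place, and $P$ has even size, so $\pi u=\pi'$ and
$\pi'u=\pi$. The lemma therefore gives
\begin{align}
F_J(\pi)&=F_I(\pi)-X^{d/2}F_I(\pi'),\label{eq:one}\\
F_J(\pi')&=F_I(\pi')-X^{d/2}F_I(\pi).\label{eq:two}
\end{align}

We claim that $F_J(\pi')=0$. As $[k+1]_0\subseteq J$, the inequalities
defining $\BJ$ involve only positions greater than $k+1$. Hence
$v\mapsto vs_k$ is an involution on $\BJ$, and $k$ is a descent of
exactly one of $v$ and $vs_k$. Since $\pi'(k)=\pi'(k+1)$, the weights
$\wt(v,\pi')$ and $\wt(vs_k,\pi')$ cancel by
Lemma~\ref{lem:exchange}\,(1). This proves the claim.

Now \eqref{eq:two} says that $F_I(\pi')=X^{d/2}F_I(\pi)$, and
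\eqref{eq:one} becomes $F_J(\pi)=(1-X^d)F_I(\pi)$.
\end{proof}

\begin{exa}
Let $n=d=2$, $k=0$ and $I=\{0\}$. Written as $[w(1),w(2)]$, the elements
of the descent class are $[1,2]$, $[-1,2]$, $[-2,1]$ and $[-2,-1]$, of
lengths $0,1,2,3$. On them $L_\pi$ takes the values $0,1,2,2$, and
$L_{\pi'}$ takes the values $0,0,1,2$. Thus $F_I(\pi)=1-X$ and
$F_I(\pi')=X-X^2=XF_I(\pi)$, and \eqref{eq:one} gives
$F_{\{0,1\}}(\pi)=(1-X)(1-X^2)$.
\end{exa}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $I=\{i_1<\dots<i_l\}\subseteq[n-1]_0$. We enlarge $I$ to $[n-1]_0$
and record the factors acquired by $F_I(\pi)$. Adjoining $[i_1-1]_0$
contributes $(\ul{i_1})!$, by Corollary~\ref{cor:first}. Next, for
$r=1,\dots,l$ in turn, we fill the gap between $i_r$ and $i_{r+1}$ by
applying Proposition~\ref{pro:second} with $k=i_r,\dots,i_{r+1}-2$. The
number $d=i_{r+1}-k$ then runs from $i_{r+1}-i_r$ down to~$2$, and each
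even value of $d$ contributes $(\ul{d})$. Hence
\[
F_{[n-1]_0}(\pi)=F_I(\pi)\cdot(\ul{i_1})!\,
\prod_{r=1}^{l}\ \prod_{\sigma=1}^{\lfloor (i_{r+1}-i_r)/2\rfloor}
(\ul{2\sigma}).
\]
The left hand side is $(\ul{n})!$ by Corollary~\ref{cor:first}. Dividing
in $\mathbb{Q}(X)$ gives $F_I(\pi)=f_{n,I}(X)$, which is
\eqref{eq:main}. \qed

\begin{thebibliography}{9}

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics, vol.~231, Springer, New York, 2005.

\bibitem{BC}
F.~Brenti and A.~Carnevale, \emph{Proof of a conjecture of Klopsch--Voll
on Weyl groups of type~$A$}, Trans. Amer. Math. Soc. \textbf{369}
(2017), 7531--7547. Numbering as in arXiv:1707.01002.

\bibitem{KV}
B.~Klopsch and C.~Voll, \emph{Igusa-type functions associated to finite
formed spaces and their functional equations}, Trans. Amer. Math. Soc.
\textbf{361} (2009), 4405--4436.

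\bibitem{La}
A.~Landesman, \emph{Proof of Stasinski and Voll's hyperoctahedral group
conjecture}, Australas. J. Combin. \textbf{71} (2018), 196--240.

\bibitem{Ro}
M.~Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math.
\textbf{133} (1998), 399--416.

\bibitem{SV13}
A.~Stasinski and C.~Voll, \emph{A new statistic on the hyperoctahedral
groups}, Electron. J. Combin. \textbf{20} (2013), no.~3, Paper~50.
Numbering as in arXiv:1303.0990.

\bibitem{SV14}
A.~Stasinski and C.~Voll, \emph{Representation zeta functions of
nilpotent groups and generating functions for Weyl groups of type~$B$},
Amer. J. Math. \textbf{136} (2014), 501--550.

\bibitem{St}
J.~R. Stembridge, \emph{Sign-twisted Poincar\'e series and odd
inversions in Weyl groups}, Algebr. Comb. \textbf{2} (2019), 621--644.

\end{thebibliography}

\end{document}
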